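\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\newtheorem{Ex}[Prop]{Example}
\newtheorem{Problem}[Prop]{\bf Problem}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\FV}{FV}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\eps{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic cones and sets of polynomial size]{Asymptotic cones and the dimension of sets of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dydak and Higes bounded the Assouad-Nagata dimension of the asymptotic cones of a space by that of the space. We consider two questions about the opposite direction:
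\begin{enumerate}
\item When do the asymptotic cones give an upper bound for the dimension of the space?
\item Can a finitely generated group with a word metric have infinite Assouad-Nagata dimension while that of its cones is bounded? (Question 4.4 of \cite{DH})
\end{enumerate}
For the first one, polynomial growth is the exact threshold. If the cones have Assouad-Nagata dimension at most $n$ uniformly, then at all large scales $s$ any $N$ points of the space have an $n$-dimensional cover of mesh $N^{o(1)}s$. Hence every subspace of polynomial growth has asymptotic dimension at most $n$. This fails at every superpolynomial rate, and the examples answer the second question positively. \par
As applications, a finitely presented group is hyperbolic if and only if its Dehn function is polynomially bounded and its cones have Assouad-Nagata dimension at most one, and polynomially bounded filling functions are almost linear from the Assouad-Nagata dimension of the cones on.
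\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Introduction}

Asymptotic cones and asymptotic dimension are two of the tools proposed by Gromov \cite{GromovAI} for the large scale study of groups. They are linked by the Assouad-Nagata dimension (see \cite{Lang} and \cite{BD}). After work of Dranishnikov and Smith \cite{DS}, the link took the following form.

\begin{Thm}[Dydak, Higes \cite{DH}]\label{DydakHiges}
Every asymptotic cone $Y$ of a metric space $X$ satisfies $\dim Y\le \dim_{AN}Y\le \asdim_{AN}X$.
\end{Thm}

Higes \cite{Higes} showed that there is no general converse. Every space of finite asymptotic dimension has a coarsely equivalent metric with ultrametric cones, and some spaces with ultrametric cones have infinite Assouad-Nagata dimension. He did this by shrinking large distances, for instance by taking a logarithm, which puts very many points in a ball. It is natural to ask whether the cones can lose dimension in any other way.

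In section \ref{FiniteSets} we prove that they cannot. Write $W_n(Z,s)$ for the least $D$ such that $Z$ can be colored with $n+1$ colors so that every monochromatic chain with steps shorter than $s$ has diameter at most $D$. Suppose that the cones of $X$ have Assouad-Nagata dimension at most $n$ with a common constant. The main result, Theorem \ref{MainTheorem}, says that for each $\eps>0$ there is $K$ with
\[W_n(Z,s)\le K\,|Z|^{\eps}\,s\]
for all finite $Z\subset X$ and all $s\ge K$. For groups no common constant is needed. In fact, this estimate holds in $X$ if and only if it holds in the cones. A cone directly sees only configurations with a bounded number of points, at scales tending to infinity. The theorem concerns arbitrarily many points at a fixed scale.

Section \ref{PolynomialGrowth} contains the converse of Theorem \ref{DydakHiges}: under the same hypothesis, every subspace of $X$ of polynomial growth has asymptotic dimension at most $n$, with control function $s^{1+o(1)}$. The closest earlier results bound the asymptotic dimension in terms of the exponent of growth. They are due to Bonamy et al.\ \cite{Bonamy}, Papasoglu \cite{PapPoly}, and Bernshteyn and Yu \cite{BY}. Our bound does not depend on that exponent. We also show that no faster growth can be allowed, even inside a finitely generated group with a word metric. This answers Question 4.4 of \cite{DH}. The metrics on groups used in \cite{Higes} are not word metrics.

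Section \ref{Groups} gives applications to groups, based on the observation that a filling of polynomial volume is a set of polynomial size. Suppose that the cones of a finitely presented group have Assouad-Nagata dimension at most one. We prove that either the group is hyperbolic or its Dehn function eventually exceeds every polynomial. Both cases occur, since the solvable Baumslag-Solitar groups of exponential growth have such cones \cite{Burillo}, \cite{DH}. For a quadratic Dehn function, hyperbolicity follows from the simple connectivity of the cones \cite{PapCones}. That argument is unavailable already for cubic Dehn functions \cite{OS}.

In higher degrees we prove that polynomial filling functions are bounded by $m^{1+o(1)}$ from the Assouad-Nagata dimension of the cones on. This is an analogue of Gromov's isoperimetric gap conjecture, which has been studied under nonpositive curvature or under related hypotheses that control fillings linearly at all scales. There Wenger \cite{Wenger} obtained sub-Euclidean inequalities. Almost linear ones in rank two are due to Dru\c{t}u, Lang, Papasoglu and Stadler and to Lang, Stadler and Urech (see the account in \cite{Stadler}). Linear ones were proved for Hadamard spaces of finite asymptotic Assouad-Nagata dimension in \cite{Peteranderl} and for cocompact Hadamard spaces in \cite{Cocompact}. We make no curvature assumption, and the group itself need not be finite-dimensional. On the other hand, our bound is only almost linear, and we use the Assouad-Nagata dimension of the cones rather than their topological dimension.

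\section{Asymptotic cones and finite sets}\label{FiniteSets}

Throughout, $(X,d)$ is a metric space, $n\ge0$ is an integer and balls are closed. An {\it $s$-chain} is a finite sequence of points in which consecutive points are at distance less than $s$. The {\it $s$-components} of a set are the classes of points that can be joined by $s$-chains in that set.

\begin{Def}
For $Z\subset X$ and $s>0$, let $W_n(Z,s)\in[0,\infty]$ be the infimum of the numbers $D\ge 0$ such that $Z=U_0\cup\dots\cup U_n$, where all $s$-components of each $U_i$ have diameter at most $D$.
\end{Def}

The sets $U_i$ can be taken disjoint, so we speak of {\it colorings}. The infimum is attained if $Z$ is finite, and $W_n(Z,s)$ is nondecreasing in $Z$ and in $s$. In this notation:
\begin{enumerate}
\item $\asdim X\le n$ if $W_n(X,s)$ is finite for all $s$;
\item $\dim_{AN}X\le n$ if there is $C$ with $W_n(X,s)\le Cs$ for all $s>0$;
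\item $\asdim_{AN}X\le n$ if such an inequality holds for all large $s$.
\end{enumerate}
A family of spaces has $\dim_{AN}\le n$ {\it uniformly} if one $C$ works for all its members.

Let $\omega$ be a non-principal ultrafilter on $\NN$, let $c=(c_i)$ be a sequence in $X$, and let $\lambda=(\lambda_i)$ be positive numbers with $\lim_\omega\lambda_i=\infty$. The {\it asymptotic cone} $\Cone_\omega(X,c,\lambda)$ consists of the sequences $(x_i)$ with $\lim_\omega d(x_i,c_i)/\lambda_i<\infty$. The distance is $\lim_\omega d(x_i,y_i)/\lambda_i$, and sequences at distance zero are identified. When we speak of the cones of $X$, all choices of $\omega$, $c$ and $\lambda$ are allowed.

The first part of the next lemma is the usual proof of the finite union theorem (see \cite{BD}), with its constants recorded.

\begin{Lem}\label{Union}
Let $A,B$ be finite subsets of $X$.
\begin{enumerate}
\item If $W_n(A,s)\le D$, then $W_n(A\cup B,s)\le W_n(B,D+2s)+2(D+s)$.
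\item If each point of $A$ is within distance $r$ of a point of $B$, then $W_n(A,s)\le W_n(B,s+2r)+2r$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Color $B$ optimally at scale $D+2s$ and $A\setminus B$ optimally at scale $s$. In a monochromatic $s$-chain, each run of consecutive points of $A\setminus B$ has diameter at most $D$. This settles the case of a chain that misses $B$. Otherwise the points of the chain that lie in $B$ form a $(D+2s)$-chain, and every other point is within $D+s$ of one of them.

(2) Color $B$ optimally at scale $s+2r$, and give each point of $A$ the color of a nearest point of $B$.
\end{proof}

The information that will be taken from the cones is the following local condition.

\begin{Def}
The space $X$ has {\it property $P(C,N,s)$} if $W_n(F,t)\le Ct$ whenever $F\subset X$, $|F|\le N$, $\diam F\le Ns$ and $s\le t\le Ns$.
\end{Def}

\begin{Lem}\label{Transfer}
Let $Y=\Cone_\omega(X,c,\lambda)$ and fix $C,K>0$ and $N\in\NN$. Suppose that for $\omega$-almost every $i$ there are $F_i\subset B(c_i,K\lambda_i)$ and $t_i\in[\lambda_i,N\lambda_i]$ with $|F_i|\le N$ and $W_n(F_i,t_i)>Ct_i$. Then there are $F\subset Y$ and $t\ge1$ with $|F|\le N$ and $W_n(F,2t)\ge Ct$.
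\end{Lem}
\begin{proof}
List $F_i$ as $x_i^1,\dots,x_i^N$, with repetitions if necessary. Let $x^a\in Y$ be the class of $(x_i^a)_i$, and put $F=\{x^1,\dots,x^N\}$ and $t=\lim_\omega t_i/\lambda_i$. There are finitely many pairs $a,b$. So for $\omega$-almost every $i$, all of them satisfy
\[d(x_i^a,x_i^b)<t_i\ \Rightarrow\ d(x^a,x^b)<2t,\qquad d(x^a,x^b)<Ct\ \Rightarrow\ d(x_i^a,x_i^b)<Ct_i.\]
If a cover $U_0,\dots,U_n$ showed that $W_n(F,2t)<Ct$, then the sets $\{x_i^a: x^a\in U_k\}$ would show that $W_n(F_i,t_i)\le Ct_i$, a contradiction.
\end{proof}

The next proposition is the main step. It replaces a finite set by one that is $L^q$ times smaller while multiplying the scale only by $3L$, and the exponent $q$ is arbitrary. The crowded parts of the set are replaced by single points. The rest is peeled off in layers by the ball growing procedure of Awerbuch \cite{Awerbuch}. The pieces of a layer may be large, but property $P$ lets us remove the layer at the cost of a factor $C+2$ in the scale.

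\begin{Prop}\label{Reduction}
For each integer $q\ge1$ there is $L_*(q)\ge4$ with the following property. Let $L\ge L_*(q)$ be an integer and let $C\ge1$ satisfy
\begin{equation}\label{Admissible}
(C+2)^{2q+1}\le L^{1/3}.
\end{equation}
If $X$ has property $P(C,2L^q,s)$, then every finite $Z\subset X$ has a subset $Z'$ with
\[|Z'|\le L^{-q}|Z|\qquad\text{and}\qquad W_n(Z,s)\le W_n(Z',3Ls)+4Ls.\]
\end{Prop}
\begin{proof}
Put $N=2L^q$, $m=2q+1$ and $J=\lfloor L^{2/3}/2\rfloor$. Since $(\log N)/J=o(L^{-1/2})$ as $L\to\infty$, we can choose $L_*(q)$ so that $N^{1/J}\le1+L^{-1/2}$ for $L\ge L_*(q)$.

Take a maximal family of pairwise disjoint subsets of $Z$, each having exactly $N$ points and diameter at most $Ls$. Let $H$ be their union, and let $H'$ consist of one point from each. Then $|H'|\le\frac12L^{-q}|Z|$. Put $Z_0=Z\setminus H$. By maximality,
\begin{equation}\label{Light}
\text{every subset of $Z_0$ of diameter at most $Ls$ has fewer than $N$ points.}
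\end{equation}
Let $s_i=(C+2)^is$. By \eqref{Admissible}, $s_i\le L^{1/3}s$ for $i\le m$. We construct sets $Z_0\supset Z_1\supset\dots\supset Z_m$ such that
\begin{equation}\label{Layers}
|Z_{i+1}|\le L^{-1/2}|Z_i|\qquad\text{and}\qquad W_n(Z_i\setminus Z_{i+1},s_i)\le Cs_i.
\end{equation}

Given $Z_i$, start with $R=Z_i$ and repeat the following step while $R$ is nonempty. Choose $x\in R$ and put $B_j=R\cap B(x,js_i)$. The diameter of $B_J$ is at most $2Js_i\le Ls$, so $1\le|B_0|\le|B_J|<N$ by \eqref{Light}. Hence some $j$ with $0\le j<J$ satisfies
\[|B_{j+1}|\le N^{1/J}|B_j|\le(1+L^{-1/2})|B_j|.\]
Call $B_j$ a {\it cluster} and $B_{j+1}\setminus B_j$ its {\it shell}, and delete $B_{j+1}$ from $R$.

Let $Z_{i+1}$ be the union of the shells. Each shell has at most $L^{-1/2}$ times as many points as its cluster, which gives the first inequality of \eqref{Layers}. The set $Z_i\setminus Z_{i+1}$ is the union of the clusters. A cluster is at distance greater than $s_i$ from all later ones, so the clusters can be colored independently at scale $s_i$. Each has fewer than $N$ points and diameter at most $Ls\le Ns$, and $s\le s_i\le Ns$. Thus $P(C,N,s)$ gives the second inequality.

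Now apply Lemma \ref{Union}(1) with $A=Z_i\setminus Z_{i+1}$, $B=Z_{i+1}\cup H$ and $D=Cs_i$:
\[W_n(Z_i\cup H,s_i)\le W_n(Z_{i+1}\cup H,s_{i+1})+2(s_{i+1}-s_i).\]
Summing over $i$ and using $s_m\le Ls$, we get $W_n(Z,s)\le W_n(Z_m\cup H,Ls)+2Ls$. Put $Z'=Z_m\cup H'$. Lemma \ref{Union}(2) with $r=Ls$ gives $W_n(Z_m\cup H,Ls)\le W_n(Z',3Ls)+2Ls$. Finally,
\[|Z'|\le\bigl(L^{-q-1/2}+\tfrac12L^{-q}\bigr)|Z|\le L^{-q}|Z|.\qedhere\]
\end{proof}

Call $X$ {\it cobounded} if the images of some ball under the isometries of $X$ cover $X$. A group with a left invariant metric is cobounded.

\begin{Thm}\label{MainTheorem}
For a metric space $X$ the following are equivalent:
\begin{itemize}
\item[(a)] For every $\eps>0$ there is $K$ such that $W_n(F,t)\le K|F|^\eps t$ for every finite subset $F$ of every asymptotic cone of $X$ and every $t>0$.
\item[(b)] For every $\eps>0$ there is $K$ such that $W_n(Z,s)\le K|Z|^\eps s$ for every finite $Z\subset X$ and every $s\ge K$.
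\end{itemize}
Both hold in each of these cases:
\begin{itemize}
\item[(i)] the asymptotic cones of $X$ have $\dim_{AN}\le n$ uniformly;
\item[(ii)] $X$ is cobounded and each of its asymptotic cones has $\dim_{AN}\le n$.
\end{itemize}
\end{Thm}
\begin{proof}
Clearly (i) implies (a).

Assume (b), and let $F=\{x^1,\dots,x^N\}$ be a set of $N$ points of $\Cone_\omega(X,c,\lambda)$, with $x^a$ represented by $(x^a_i)_i$. For $\omega$-almost every $i$, use (b) to color $\{x_i^1,\dots,x_i^N\}$ at scale $t\lambda_i$. Give $x^a$ the color that $x_i^a$ has for $\omega$-almost every $i$. A monochromatic $t$-chain in $F$ then comes from monochromatic $t\lambda_i$-chains, so its diameter is at most $KN^\eps t$. Thus (b) implies (a).

It remains to deduce (b) from (a) and from (ii). Fix an integer $q\ge1$. In both cases we claim:

{\it There is $M$ such that for every $s\ge M$ one can find an integer $L\in[L_*(q),M]$ and $C\ge1$ satisfying \eqref{Admissible} for which $X$ has property $P(C,2L^q,s)$.}

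Assume (a). Let $\eta=1/(6q(2q+1))$, and let $K\ge1$ be the constant of (a) for $\eta$. For an integer $L$ put $N=2L^q$ and $C=3KN^\eta$. Then $(C+2)^{2q+1}=O(L^{1/6})$, so we can fix $L\ge L_*(q)$ satisfying \eqref{Admissible}. Suppose that $P(C,N,\lambda_i)$ fails for some sequence $\lambda_i\to\infty$. Choose sets $F_i$ witnessing this and base points $c_i\in F_i$. Lemma \ref{Transfer} gives a set $F$ in a cone with
\[Ct\le W_n(F,2t)\le 2KN^\eta t,\]
which is absurd. So $P(C,N,s)$ holds for all large $s$.

Assume (ii). For each integer $j\ge1$ choose an integer $L_j\ge L_*(q)$ with $(j+2)^{2q+1}\le L_j^{1/3}$, and put $N_j=2L_j^q$. If the claim is false, then for each $i$ there is $\lambda_i\ge i$ such that $P(j,N_j,\lambda_i)$ fails for all $j\le i$. Using isometries, we can take all the witnessing sets to meet one fixed ball, with center $x_0$. Let $Y$ be a cone with scaling sequence $(\lambda_i)$ and constant base point $x_0$. For every $j$, Lemma \ref{Transfer} gives a number $t$ with $W_n(Y,2t)\ge jt$. This contradicts $\dim_{AN}Y\le n$, and the claim is proved.

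Now let $Z$ be finite and nonempty, and let $s\ge M$. Put $Z^0=Z$ and $\sigma_0=s$. As long as $Z^i$ is nonempty, let $\ell_i\le M$ be the integer $L$ given by the claim at scale $\sigma_i$. Let $Z^{i+1}$ be the subset of $Z^i$ given by Proposition \ref{Reduction}, and put $\sigma_{i+1}=3\ell_i\sigma_i$. Since $4\ell_i\sigma_i+2\sigma_i\le2\sigma_{i+1}$, the quantity
\[W_n(Z^i,\sigma_i)+2\sigma_i\]
is nondecreasing in $i$. Let $p$ be the last index with $Z^p\ne\emptyset$. Then $1\le|Z^p|\le(\ell_0\cdots\ell_{p-1})^{-q}|Z|$. As $3\ell_i\le\ell_i^2$, it follows that
\[W_n(Z,s)\le2\sigma_{p+1}\le6M(\ell_0\cdots\ell_{p-1})^2s\le6M|Z|^{2/q}s.\]
Taking $q\ge2/\eps$ gives (b).
\end{proof}

\section{Spaces of polynomial growth}\label{PolynomialGrowth}

A metric space has {\it polynomial growth} if there are $K$ and an integer $q\ge1$ such that every ball of radius $r\ge1$ has at most $Kr^q$ points. To apply Theorem \ref{MainTheorem} to such a space, we first cut it into pieces of polynomial size. Decompositions of this kind are known \cite{PapPoly}, \cite{BY}. We include a proof, using Papasoglu's method of minimal separating sets.

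\begin{Lem}\label{Pieces}
Let $X$ have polynomial growth with exponent $q$, and let $m=2q+1$. For all large $t$, every finite $Z\subset X$ is a union of $m$ sets whose $t$-components have diameter at most $t^2$.
\end{Lem}
\begin{proof}
Put $Y_0=Z$. Let $Y_{i+1}$ have the least cardinality among the subsets $Y'\subset Y_i$ such that the $t$-components of $Y_i\setminus Y'$ have diameter at most $t^2$. It suffices to show that $Y_m$ is empty.

Let $x\in X$ and $t\le\rho\le t^2/4$. The sets
\[S_j=\{y\in Y_i:\ \rho+jt<d(x,y)\le\rho+(j+1)t\},\qquad 0\le j<\lfloor\rho/t\rfloor,\]
are disjoint subsets of $B(x,2\rho)$. So one of them has $|S_j|\le(2t/\rho)|Y_i\cap B(x,2\rho)|$. Put $B=B(x,\rho+jt)$ and $Y'=(Y_{i+1}\setminus B)\cup S_j$. No $t$-chain in $Y_i\setminus Y'$ can leave $B$. Hence each $t$-component of $Y_i\setminus Y'$ lies either in $B$ or in $Y_i\setminus Y_{i+1}$, and has diameter at most $t^2$. By minimality $|Y_{i+1}\cap B|\le|S_j|$, so
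\[|Y_{i+1}\cap B(x,\rho)|\le\frac{2t}{\rho}\,|Y_i\cap B(x,2\rho)|.\]
Applying this with $\rho=t^2/2^{i+2}$ for $i=0,\dots,m-1$, we obtain
\[|Y_m\cap B(x,t^2/2^{m+1})|\le Kt^{2q}\prod_{i=0}^{m-1}\frac{2^{i+3}}{t}.\]
The right side is less than $1$ for large $t$, independently of $x$ and $Z$.
\end{proof}

\begin{Thm}\label{Converse}
Let $X$ satisfy {\rm(a)}, {\rm(i)} or {\rm(ii)} of Theorem \ref{MainTheorem}, and let $X'\subset X$ have polynomial growth. Then for every $\eps>0$ we have $W_n(X',s)\le s^{1+\eps}$ for all large $s$. In particular $\asdim X'\le n$.
\end{Thm}
\begin{proof}
We may assume $\eps\le1$. The failure of the desired bound for a coloring is witnessed by a finite chain. By compactness of $\{0,\dots,n\}^{X'}$, it is therefore enough to prove the bound for all finite $Z\subset X'$, with a threshold for $s$ that does not depend on $Z$.

Apply Lemma \ref{Pieces} to $X'$ with $t=s^2$, and write $Z=A_0\cup\dots\cup A_{m-1}$. Each $t$-component of $A_i$ has $O(s^{4q})$ points, and distinct $t$-components can be colored independently at any scale up to $t$. Use Theorem \ref{MainTheorem}(b) with exponent $\eps/(8qm)$. For large $s$ it gives
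\[W_n(A_i,\sigma)\le Q\sigma\quad\text{for } s\le\sigma\le s^2,\qquad\text{where } Q=O(s^{\eps/(2m)}).\]
Put $\sigma_i=(Q+2)^is$. For large $s$ we have $2\sigma_m\le s^{1+\eps}\le s^2$. Lemma \ref{Union}(1) now yields
\[W_n\Bigl(\bigcup_{j\ge i}A_j,\sigma_i\Bigr)\le W_n\Bigl(\bigcup_{j>i}A_j,\sigma_{i+1}\Bigr)+2(\sigma_{i+1}-\sigma_i).\]
Summing over $i$ gives $W_n(Z,s)\le2\sigma_m\le s^{1+\eps}$.
\end{proof}

\begin{Cor}
Let $G$ be a countable group with a proper left invariant metric of polynomial growth. Then
\[\asdim G\le\sup_Y\dim_{AN}Y\le\asdim_{AN}G,\]
where $Y$ runs over the asymptotic cones of $G$. If all of them are ultrametric, then $G$ is locally finite.
\end{Cor}
\begin{proof}
The inequalities follow from Theorems \ref{Converse} and \ref{DydakHiges}. Ultrametric spaces have $\dim_{AN}=0$, and countable groups of asymptotic dimension zero are locally finite \cite{Smith}.
\end{proof}

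We now show that polynomial growth cannot be weakened. Call $f:\RR_+\to[1,\infty)$ {\it superpolynomial} if $\log f(r)/\log r\to\infty$. The next lemma uses the idea of \cite{Higes}, with the logarithm replaced by a function that shrinks distances much less.

\begin{Lem}\label{Norm}
Let $f$ be superpolynomial and let $A=\bigoplus_{k\ge1}\ZZ$. There is a proper norm on $A$, at least $1$ on nonzero elements, whose cones are ultrametric and whose balls of radius $r$ have at most $f(r)$ points for all large $r$.
\end{Lem}
\begin{proof}
Choose $1=t_1<t_2<\cdots$ such that $t_{j+1}\ge2^{j+1}t_j$ and such that, for $j\ge2$, we have $f(r)\ge(3r^{j+1})^j$ whenever $r\ge t_j^{1/j}$. Define $\varphi(t)=t$ on $[0,1]$ and
\[\varphi(t)=\varphi(t_j)\,(t/t_j)^{1/(j+1)}\quad\text{on }[t_j,t_{j+1}].\]
This function is increasing, concave and unbounded. By induction, $\varphi(t_j)\ge t_j^{1/j}$ and $\varphi(t)\ge t^{1/(j+1)}$ on $[t_j,t_{j+1}]$. Put $\|a\|=\varphi(\sum_kt_k|a_k|)$. This is a proper norm, since $\varphi$ is subadditive.

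Let $r=\varphi(t)$ with $t_j\le t<t_{j+1}$ and $j\ge2$. If $\|a\|\le r$, then $a_k=0$ for $k>j$ and $|a_k|\le t$ for $k\le j$. So the ball of radius $r$ has at most $(3t)^j\le(3r^{j+1})^j\le f(r)$ points.

Finally, $\varphi(2t)\le2^{1/(j+1)}\varphi(t)$ for $t\ge t_j$. Thus for every $j$,
\[\|a+b\|\le2^{1/(j+1)}\max\{\|a\|,\|b\|\}+\varphi(2t_j).\]
The additive term disappears in a cone. Letting $j\to\infty$ then gives the ultrametric inequality.
\end{proof}

To realize this norm by a word metric we use a central extension of a small cancellation group, as Sledd did in \cite{Sledd2}. Using one relator for each element, of length comparable to its norm, is an idea of Olshanskii \cite{Olshanskii}. Two known results are needed.

\begin{Thm}[Sledd \cite{Sledd1}]\label{Sledd}
A group with a $C'(1/6)$ presentation on finitely many generators has $\asdim_{AN}\le2$ in its word metric. The set of relators may be infinite.
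\end{Thm}

\begin{Thm}[Dydak, Higes {\cite[Section 3]{DH}}]\label{Fibers}
Let $\pi:Y\to Y'$ be Lipschitz, with $d(y,\pi^{-1}(y'))\le d(\pi(y),y')$ for all $y\in Y$ and $y'\in Y'$. If the fibers of $\pi$ have $\dim_{AN}\le k$ uniformly, then $\dim_{AN}Y\le k+\dim_{AN}Y'$.
\end{Thm}

\begin{Thm}\label{Sharp}
For every superpolynomial $f$ there is a finitely generated group $G$ with a word metric such that:
\begin{enumerate}
\item every asymptotic cone of $G$ has $\dim_{AN}\le2$;
\item $G$ has a central subgroup $A\cong\bigoplus_{k\ge1}\ZZ$ with $|A\cap B(1,r)|\le f(r)$ for all large $r$.
\end{enumerate}
In particular $\asdim A=\asdim G=\asdim_{AN}G=\infty$.
\end{Thm}
\begin{proof}
Take the norm of Lemma \ref{Norm} for the function $\min\{f(r/2),2^r\}$. There is an integer $K\ge 1$ such that each ball of radius $r\ge1$ has at most $2^{Kr}$ points. So we can assign to the nonzero elements $a\in A$ distinct positive words $u_a(x,y)$ of length $K\lceil\|a\|\rceil$. In the free group $F$ on $x_i,y_i,z_i$, $1\le i\le24$, put
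\[r_a=u_a(x_1,y_1)\,z_1\,u_a(x_2,y_2)\,z_2\cdots u_a(x_{24},y_{24})\,z_{24}.\]
Then $\|a\|\le|r_a|\le72K\|a\|$, and no $r_a$ is a proper power. A subword of the cyclic word $r_a$ that contains two letters $z_i$ determines both $a$ and its own position. Hence a piece of $r_a$ has length at most $2|u_a|+1<|r_a|/12$, and the words $r_a$ satisfy $C'(1/12)$.

Let $R$ be their normal closure and $Q=F/R$. The presentation is aspherical \cite{CCH}, so the relation module is free on the $r_a$. Therefore $R/[F,R]$ is free abelian on the $r_a$. So there is an epimorphism $\theta:R\to A$, invariant under conjugation by $F$, with $\theta(r_a)=a$. Put $G=F/\ker\theta$. This is a central extension of $Q$ by $A$, and $|a|_G\le|r_a|\le72K\|a\|$.

Conversely, let a reduced word $w\in R$ represent $a\ne0$. By Greendlinger's lemma \cite[Chapter V, Theorem 4.4]{LySch}, $w$ contains more than $3/4$ of a cyclic conjugate of some $r_b^{\pm1}$. Replacing that subword by the inverse of its complement shortens $w$ by more than $|r_b|/2$. Continuing in this way, we write $w$ as a product of conjugates of words $r_{b_i}^{\pm1}$ with $\sum|r_{b_i}|\le2|w|$. Applying $\theta$ gives $\|a\|\le\sum\|b_i\|\le2|w|$. Thus
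\[\tfrac12\|a\|\le|a|_G\le72K\|a\|,\]
and (2) follows.

The projection $G\to Q$ induces a $1$-Lipschitz map $\pi$ from any cone of $G$ to a cone of $Q$. Geodesics in $Q$ lift to $G$, so $\pi$ satisfies the distance condition of Theorem \ref{Fibers}. For the same reason, each point in the fiber over the class of $(g_iA)$ is represented by a sequence whose $i$th term lies in $g_iA$. Hence the fibers are isometric to cones of $(A,d_G)$. They are uniformly bi-Lipschitz to ultrametric spaces, so they have $\dim_{AN}\le0$ uniformly. The cones of $Q$ have $\dim_{AN}\le2$ by Theorems \ref{Sledd} and \ref{DydakHiges}. Now (1) follows from Theorem \ref{Fibers}. The last assertion holds because $A$ contains $\ZZ^k$ for every $k$.
\end{proof}

\section{Finitely generated groups and filling functions}\label{Groups}

From now on groups carry word metrics. Theorem \ref{MainTheorem} will be used at one scale at a time.

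\begin{Def}
A metric space $X$ is {\it $n$-narrow} if for all $s,\eps>0$ there is $K$ such that $W_n(Z,s)\le K|Z|^\eps$ for every finite $Z\subset X$. \par
A map $g:X'\to X$ is a {\it polynomial embedding} if there are $K,p\ge1$ such that for all $x,y\in X'$,
\[d(g(x),g(y))\le Kd(x,y)+K\qquad\text{and}\qquad d(x,y)\le K\bigl(d(g(x),g(y))+1\bigr)^p.\]
\end{Def}

Quasi-isometries and inclusions of polynomially distorted subgroups are polynomial embeddings.

\begin{Lem}\label{Narrow}
A cobounded space whose cones have $\dim_{AN}\le n$ is $n$-narrow. A space that admits a polynomial embedding in an $n$-narrow space is $n$-narrow.
\end{Lem}
\begin{proof}
The first statement follows from Theorem \ref{MainTheorem}, because $W_n(Z,s)$ is nondecreasing in $s$. For the second, pull back a coloring of $g(Z)$ to get $W_n(Z,s)\le K\bigl(W_n(g(Z),Ks+K)+1\bigr)^p$.
\end{proof}

We begin with Dehn functions. A set is {\it $\delta$-hyperbolic} if, for any four of its points, the two largest of the sums
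\[d(x_1,x_2)+d(x_3,x_4),\quad d(x_1,x_3)+d(x_2,x_4),\quad d(x_1,x_4)+d(x_2,x_3)\]
differ by at most $2\delta$. We use the local-to-global theorem in the following form.

\begin{Thm}[Gromov \cite{GromovHG}; see {\cite[Appendix A]{Coulon}}]\label{LocalGlobal}
There is a universal constant $\kappa$ with the following property. Let $G$ have a finite presentation whose relators have length at most $\delta$, where $\delta\ge 1$. If all balls of radius $\kappa\delta$ in the Cayley graph are $\delta$-hyperbolic, then $G$ is hyperbolic.
\end{Thm}

\begin{Thm}\label{Dehn}
Let $G$ be a finitely presented $1$-narrow group with Dehn function $\delta_G$. Then either $G$ is hyperbolic or $\log\delta_G(m)/\log m\to\infty$.
\end{Thm}
\begin{proof}
Suppose that for some $q\ge1$ there are arbitrarily large $m$ with $\delta_G(m)\le m^q$, and take such an $m$. Let $\ell\ge1$ bound the lengths of the relators, and put $s=\ell+1$.

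Let $x_1,\dots,x_4\in G$ have pairwise distances at most $m/3$, and join them by geodesics $\gamma_{ij}$. The three geodesic triangles with vertex $x_1$ bound van Kampen diagrams of area at most $m^q$. Their images form a subcomplex $E$ of the Cayley complex whose vertex set $Z$ has $O(m^q)$ points. As $G$ is $1$-narrow, $Z$ has a $2$-coloring whose monochromatic $s$-components have diameter at most $D=K\sqrt m$. Here $K$ does not depend on $m$ or on the $x_i$.

Let $\Gamma$ be the simple graph whose vertices are these components, two of them being adjacent when an edge of $E$ joins them. The $1$-skeleton of $E$ maps naturally to $\Gamma$. The vertices of a $2$-cell are at distance less than $s$ from each other, so they lie in at most two components. The boundary of the cell is therefore sent into one edge or one vertex, and the map extends to $E$.

The three triangles are null-homotopic in $E$. So the universal covering tree of $\Gamma$ has vertices $v_1,\dots,v_4$ such that the image of each $\gamma_{ij}$ lifts to a path from $v_i$ to $v_j$. After renumbering, the four segments $[v_i,v_j]$ with $i\in\{1,2\}$ and $j\in\{3,4\}$ have a common vertex. A path in a tree contains the segment between its ends. Hence the four corresponding geodesics $\gamma_{ij}$ meet one and the same component. If $o$ is a point of that component, then
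\[d(x_i,x_j)\ge d(x_i,o)+d(o,x_j)-2D\qquad(i\in\{1,2\},\ j\in\{3,4\}).\]
Put $\Sigma=\sum_id(x_i,o)$. All three sums in the definition of hyperbolicity are at most $\Sigma$, and two of them are at least $\Sigma-4D$.

Passing to nearest vertices, we see that all balls of radius $m/8$ in the Cayley graph are $(2K\sqrt m+2)$-hyperbolic. For $m$ large enough, Theorem \ref{LocalGlobal} applies.
\end{proof}

\begin{Cor}\label{Hyperbolic}
A finitely presented group is hyperbolic if and only if its Dehn function is bounded by a polynomial and all its asymptotic cones have $\dim_{AN}\le1$.
\end{Cor}
\begin{proof}
A hyperbolic group has linear Dehn function, and its cones are $\RR$-trees \cite{GromovHG}, \cite{GromovAI}. These have $\dim_{AN}\le1$ \cite{Lang}. The converse follows from Lemma \ref{Narrow} and Theorem \ref{Dehn}.
\end{proof}

For the higher degrees, let $k\ge1$ and let $G$ be of type $F_{k+1}$. Fix a $k$-connected simplicial complex $E$ with a free cocompact simplicial action of $G$. The {\it mass} of an integral chain is the sum of the absolute values of its coefficients. For $1\le j\le k$, the {\it filling function} $\FV_j(m)$ is the least number such that every $j$-cycle of $E$ of mass at most $m$ bounds a chain of mass at most $\FV_j(m)$. We fill a cycle by pushing it into a nerve of low dimension. This is a familiar use of covers, see for instance \cite{Peteranderl}. Here only the support of one filling has to be covered.

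\begin{Thm}\label{Filling}
Let $G$ be a $k$-narrow group of type $F_{k+1}$; for instance, let $G$ be of type $F_{k+1}$ with all its asymptotic cones of $\dim_{AN}\le k$. If $\FV_1,\dots,\FV_k$ are bounded by polynomials, then $\FV_k(m)=O(m^{1+\eps})$ for every $\eps>0$.
\end{Thm}
\begin{proof}
Give the vertex set $V$ of $E$ the path metric of the $1$-skeleton. It is quasi-isometric to $G$, so it is $k$-narrow. Let $\Delta$ be the complex whose simplices are all the nonempty finite subsets of $V$. We use oriented chains, so a symbol $[v_0,\dots,v_j]$ with a repeated vertex is zero.

Define a chain map $\Phi:C_j(\Delta)\to C_j(E)$ for $j\le k+1$ by induction on $j$. It fixes the simplices of $E$. It sends any other edge to a shortest edge path, and any other simplex $\sigma$ to a filling of $\Phi(\partial\sigma)$ of least mass. Since $\FV_1,\dots,\FV_k$ are polynomially bounded, there are $K$ and $p\ge1$ such that $\Phi(\sigma)$ has mass at most $K(\diam\sigma)^p$ for every $(k+1)$-simplex $\sigma$.

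Let $z$ be a $k$-cycle in $E$ of mass at most $m$, and let $w$ be a filling of mass at most $\FV_k(m)$. The set $Z$ of vertices of $w$ has size polynomial in $m$. So it has a coloring with $k+1$ colors whose monochromatic $2$-components have diameter at most $D=O(m^{\eps/p})$. Choose a point in each component, and let $\pi:Z\to Z$ send each vertex to the chosen point of its component.

A $(k+1)$-simplex of $w$ has two vertices of the same color. They are adjacent, so $\pi$ identifies them. Hence $\pi_*w=0$, and $\pi_*z=\partial\pi_*w=0$. Order $Z$ linearly, and for $v_0<\dots<v_j$ in $Z$ put
\[h[v_0,\dots,v_j]=\sum_{i=0}^j(-1)^i[v_0,\dots,v_i,\pi v_i,\dots,\pi v_j].\]
This is the prism operator, so $\partial h+h\partial=\pi_*-\mathrm{id}$. Thus $z=-\partial hz$ in $\Delta$, and $z=\Phi z=-\partial\Phi hz$ in $E$. The chain $hz$ has mass at most $(k+1)m$, and its simplices have diameter at most $2D+1$. So $\Phi hz$ has mass at most $(k+1)m\,K(2D+1)^p=O(m^{1+\eps})$.
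\end{proof}

\begin{Ex}
Let $X$ be a symmetric space of noncompact type and rank $\nu$. Its cones are Euclidean buildings of rank $\nu$ \cite{KL}, and these have $\dim_{AN}=\nu$ \cite{Lang}. Let $G$ be a finitely generated group of isometries of $X$ whose word length is bounded by a polynomial in the displacement of a base point. Then $G$ is $\nu$-narrow by Lemma \ref{Narrow}. If $G$ is of type $F_\infty$ and all its filling functions are polynomially bounded, then $\FV_k(m)\le m^{1+o(1)}$ for every $k\ge\nu$. The group need not be a lattice, and the bound involves the rank of $X$ rather than its dimension.
\end{Ex}

Read in the other direction, Theorem \ref{MainTheorem} gives lower bounds for the dimension of cones. The criterion of \cite{Higes} requires dilated cubes, which survive in a cone. It is now enough to find Lipschitz cubes whose opposite faces are separated by a fixed positive power of the side. We use this for products. For factors of exponential growth, and targets that are cocompact CAT(0) spaces or mapping class groups, the corresponding statement about rank was proved by Bensaid \cite{Bensaid}, following a sketch of Gromov.

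\begin{Thm}\label{Products}
Let $n\ge1$ and $c,\alpha>0$. Let $H_1,\dots,H_n$ be finitely generated groups whose balls of large radius $r$ have at least $\exp(cr^\alpha)$ points. If $H_1\times\dots\times H_n$ coarsely embeds in a finitely generated group $G$, then some asymptotic cone of $G$ has $\dim_{AN}\ge n$.
\end{Thm}
\begin{proof}
A coarse embedding $g$ of the product is Lipschitz, and its fibers have at most $M$ points for some $M$. Choose $\mu>0$ so that balls of radius $t\ge1$ in $G$ have at most $e^{\mu t}$ points. Let $R$ be a large integer and put $t=cR^\alpha/(2\mu)$.

For each $h$ in the $R$-ball of $H_i$ fix a path $\gamma_h:\{0,\dots,R\}\to H_i$ from $1$ to $h$ with steps of length at most $1$. Choose $h_1,\dots,h_n$ independently and uniformly in these balls. Define $\Psi:\{0,\dots,R\}^n\to G$ by
\[\Psi(a)=g\bigl(\gamma_{h_1}(a_1),\dots,\gamma_{h_n}(a_n)\bigr).\]
Suppose $a_i=0$ and $b_i=R$, and condition on the $h_j$ with $j\ne i$. Then $\Psi(a)$ is fixed, while $\Psi(b)$ takes each value with probability at most $M\exp(-cR^\alpha)$. So $d(\Psi(a),\Psi(b))\le t$ has probability at most $M\exp(-cR^\alpha/2)$. There are at most $n(R+1)^{2n}$ triples $(i,a,b)$. For large $R$ we can therefore choose $\Psi$ so that the images of opposite faces are always more than $t$ apart.

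Let $Z$ be the image of $\Psi$, so $|Z|\le(R+1)^n$. There is $s$, independent of $R$, such that points at $\ell^\infty$-distance $1$ have images at distance less than $s$. By the Hex theorem \cite{Gale}, every coloring of $\{0,\dots,R\}^n$ with $n$ colors has a monochromatic path, with steps of $\ell^\infty$-length $1$, that joins two opposite faces. Hence $W_{n-1}(Z,s)\ge cR^\alpha/(2\mu)$. So $G$ is not $(n-1)$-narrow, and Lemma \ref{Narrow} finishes the proof.
\end{proof}

\begin{Cor}
If a finitely generated group contains the first Grigorchuk group, then there is no finite bound on the Assouad-Nagata dimensions of its asymptotic cones.
\end{Cor}
\begin{proof}
The Grigorchuk group has growth at least $\exp(c\sqrt r)$, and it contains every finite direct power of one of its subgroups of finite index \cite[Chapter VIII]{delaHarpe}.
\end{proof}

In the proof of Theorem \ref{MainTheorem}, the constant $C$ has to be small compared with the number of points in a cluster. A bound on the topological dimension of the cones does not supply such an estimate, so our method leaves the following open.

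\begin{Problem}
Is there a non-hyperbolic finitely presented group with polynomially bounded Dehn function all of whose asymptotic cones have topological dimension one?
\end{Problem}

\end{document}
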